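# Locking of temporal localized structures in injected Kerr microcavities under phase modulation of arbitrary depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the delay-algebraic model of an injected Kerr microcavity with a modulated feedback phase, for a long round-trip time $\tau$ and without assuming that the modulation is weak. We prove that the arrival times of spectrally stable pulses and domain walls obey a scalar map, with an error $O(\tau^{-2})$ per round trip after a transient. Its nondegenerate attracting equilibria yield exponentially stable locked states of the full model. The map determines the edges of the Arnold tongue up to $O(\tau^{-2})$ in the period, as well as the beat period outside the tongue. Near the onset of bistability we prove that stable domain walls exist, and we obtain bright and dark locked states in an explicit parameter region with no spectral assumption.

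> A pulse circulating in a long cavity experiences only the feedback phase present when it returns. Its motion under a deep modulation should therefore be predictable from the unmodulated cavity. We prove that this is so, and we determine where pulses and domain walls lock, why the locked states are stable, and when locking is lost.

## I. Introduction

Temporal localized structures (TLSs) in driven Kerr resonators are a standard source of optical frequency combs [1]. In the Kerr–Gires–Tournois interferometer (KGTI), a Kerr microcavity is coupled to a long external cavity. It is described by a delay-algebraic equation (DAE) that remains valid outside the uniform field limit. Numerical studies found stable bright and dark TLSs built from domain walls [2,3], and a multiple-scale expansion gave a real Ginzburg–Landau equation at the onset of bistability [3].

Recently, Hunkemöller, Seidel, Javaloyes and Gurevich [4] studied the KGTI with a modulated feedback phase. They found numerically that TLSs lock on one flank of the modulation and reach its extrema at the edges of a curved Arnold tongue. Outside the tongue, the beat period diverges with exponent $-1/2$. They also derived an equation of motion. Its derivation treats the modulation as weak, freezes the pulse shape and neglects the displacement accumulated over one delay. It comes without an error estimate.

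Several related mechanisms are known. Kerr solitons drift along parameter gradients [5,6]. When parity is broken, the velocity also depends on the local parameter *value*, as shown by Javaloyes et al. [7,8]. This is the idea behind our leading-order term. Forced fronts in delay systems were treated asymptotically and experimentally in Refs. [9,10], and phase reduction covers weak forcing at fixed delay [11]. Rigorous pinning results exist for perturbative regimes of the Lugiato–Lefever equation [12,13], and rigorous large-period results for bistable reaction–diffusion fronts [14]. These do not apply to the DAE, which is of neutral type and does not smooth its solutions.

In this paper the small parameter is $1/\tau$ and the modulation depth is not restricted to be small. Theorem 1 gives an equation of motion with an error bound that is uniform in time. Theorem 2 and its corollary give the locked states, their nonlinear stability, the tongue edges and the beat period. These results assume that the unmodulated structures are spectrally stable at the phases they visit. Theorem 3 proves this assumption for domain walls near the onset of bistability. To our knowledge, it is the first proof that stable locked structures exist in the modulated KGTI.

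## II. Model equations

### A. Modulated system

The model of Ref. [4] for the microcavity field $E$ and the external field $Y$ is

$$\dot E=f(E)+2Y,\qquad f(E)=-E+\mathcal N(E),\qquad \mathcal N(E)=i(|E|^2-\delta)E, \tag{1a}$$

$$Y(t)=\eta e^{i\varphi(t)}\,[E(t-\tau)-Y(t-\tau)]+F,\qquad F=\sqrt{1-\eta^2}\,Y_0. \tag{1b}$$

Here $0<\eta<1$ and $\varphi(t)=\Phi(\omega t)$ with $\Phi(\theta)=\varphi_0+m\cos\theta$. Theorems 1 and 2 hold for any smooth $2\pi$-periodic $\Phi$. We write the modulation period as

$$T=2\pi/\omega=\tau+d,$$

and let $\omega\to0$ with the mismatch $d$ bounded. Initial data are $E(t_0)$ and a bounded function $Y$ on $[t_0,t_0+\tau)$. Solutions $X=(E,Y)$ exist globally by the method of steps, since $\frac{d}{dt}|E|\le-|E|+2|Y|$.

We identify $\mathbb C$ with $\mathbb R^2$ and put $\langle u,v\rangle=\int u\cdot v\,d\sigma$. The letters $C$ and $c_1$ denote positive constants independent of $\omega$.

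We assume $0<\delta<\sqrt3$, which includes both detunings used in Ref. [4]. Then $Df(E)$ has trace $-2$ and determinant

$$1+(\delta-|E|^2)(\delta-3|E|^2)\ge1-\delta^2/3>0.$$

Hence $Df^{\mathsf T}\mathsf P+\mathsf P\,Df=-1$ has a positive definite solution $\mathsf P(E)$. The Lyapunov function $e\cdot\mathsf P(E)e$ shows that, for bounded $E(t)$ and small $\omega$,

$$\int_s^t|\dot E|\le C+C\omega(t-s)\ \text{ for all }s<t\quad\Longrightarrow\quad \dot e=Df(E)e\ \text{ is uniformly exponentially stable.} \tag{2}$$

### B. Unmodulated pulses and walls

Freeze $\varphi=p$, and put $z=\eta e^{ip}$ and $S_\rho u=u(\cdot+\rho)$. A structure that returns after the time $\tau+\rho$ solves the advanced profile equation (cf. Ref. [15])

$$U'=f(U)+2V,\qquad V=zS_\rho(U-V)+F. \tag{3}$$

Eliminating $V$ gives

$$U'+(1+zS_\rho)^{-1}(1-zS_\rho)U-\mathcal N(U)=\frac{2F}{1+z}. \tag{4}$$

Constant solutions are continuous wave (CW) states. Let $L^2_{\pm\alpha}$ have the norm $\|\cosh(\alpha\sigma)^{\pm1}u\|_{L^2}$. Let $\mathcal X$ be the Banach algebra with norm $|U(-\infty)|+\|U'\|_{L^2_\alpha}$, for a small $\alpha>0$. A *profile* is a nonconstant solution in $\mathcal X$. It is a pulse if its two limits agree and a wall otherwise.

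The linearized round trip is

$$L=zS_\rho(2G-1),\qquad G=(\partial_\sigma-Df(U))^{-1}.$$

By (2), $G$ has an exponentially decaying kernel. After complexifying $\mathbb R^2$, substitution gives, for $|\mu|>\eta$,

$$\mu-L=(\mu+zS_\rho)\,\mathcal T(\mu)\,G,\qquad \mathcal T(\mu)=\partial_\sigma+(\mu+zS_\rho)^{-1}(\mu-zS_\rho)-D\mathcal N(U). \tag{5}$$

We use the usual spectral notions of stability.

- A CW state is *stable* if the $L^2$ spectrum of $L$ lies in the open unit disc. This does not depend on $\rho$.
- A profile is *stable* if its limits are stable, the translation eigenvalue $1$ is isolated and algebraically simple, and the remaining spectrum lies in the open unit disc.
- A *stable family* consists of stable profiles $(U,\rho)\in\mathcal X\times\mathbb R$ depending continuously on $p$ in an open interval.

**Lemma 1.** *After a $p$-dependent translation, a stable family has the following properties.*

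*(a) It is smooth in $(\sigma,p)$ and approaches its limits exponentially, with all derivatives.*

*(b) There are smooth functions $\psi,\chi$ of $(\sigma,p)$, decaying in the same way, with $\langle\psi,V'\rangle=1$ and $\langle\psi,\partial_pV\rangle=0$. For all bounded $y$ and bounded Lipschitz $e$,*

$$\langle\psi,\,y-zS_\rho(e-y)\rangle+\langle\chi,\,e'-Df(U)e-2y\rangle=0. \tag{6}$$

*(c) If uniformly bounded functions satisfy $y_k=Ly_{k+1}$ and $\langle\psi,y_k\rangle=0$ for all $k\ge1$, they vanish. For a stable CW state this holds without the orthogonality condition.*

*Proof.* Conjugation by $\cosh(\alpha\sigma)^{\pm1}$ changes $L$ by $O(\alpha)$ in norm, so the spectral splitting persists in $L^2_{\pm\alpha}$. The simple eigenvalue stays at $1$, because $V'$ belongs to both spaces. Let $\psi\in L^2_\alpha$ be the normalized adjoint eigenfunction. Then $L^n\to0$ in norm on the subspace $\langle\psi,y\rangle=0$ of $L^2_{-\alpha}\supset L^\infty$. This proves (c), and the CW case is the same.

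Put $\chi=\frac12(1+zS_\rho)^*\psi$. The left side of (6) is then independent of $y$. For $2y=e'-Df(U)e$ it equals $\langle\psi,(1-L)y\rangle=0$.

By (5), the linearization $\mathcal T(1)$ of (4) is Fredholm, with kernel spanned by $U'$ and cokernel spanned by $\chi$. The $\rho$-derivative of (4) is $-2(1+zS_\rho)^{-1}V'$, whose product with $\chi$ is $-1$. Thus the linearization in $(U,\rho)$, supplemented by a phase condition, is invertible.

Equation (4) and $\mathcal T(1)^*\chi=0$ each gain one derivative on substitution, so $U'$ and $\chi$ lie in all weighted Sobolev spaces. The implicit function theorem in these spaces, followed by repeated differentiation, gives smooth dependence on $p$. Finally, a translation by $\sigma_0(p)$ adds $\sigma_0'(p)$ to $\langle\psi,\partial_pV\rangle$, so this quantity can be made zero. ∎

Define the response function $R=\psi\cdot i(V-F)$. Differentiating (3) in $p$ and using (6) gives the first formula below. The second is a definition:

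$$\rho'(p)=-\int R\,d\sigma,\qquad \kappa(p)=-\int\sigma R\,d\sigma. \tag{7}$$

## III. Effective equation of motion

### A. Arrival times

Consider $N$ stable families $X_j=(U_j,V_j)$, with drifts $\rho_j$, defined on intervals $J_j$. Indices are taken modulo $N$. Family $j$ connects $B_{j-1}(p)$ to $B_j(p)$, where $B_j$ is a smooth branch of stable CW states on an open interval $J_j'\supset J_j\cup J_{j+1}$. A single pulse has $N=1$, and a plateau between two walls has $N=2$.

A configuration $\theta_1<\dots<\theta_N<\theta_{N+1}=\theta_1+2\pi$ is *admissible* if $\Phi(\theta_j)\in J_j$ and $\Phi([\theta_j,\theta_{j+1}])\subset J_j'$ for all $j$. Fix a set $\mathcal C$ of admissible configurations that is compact modulo $2\pi$. Choose $c_0>0$ so that all its gaps $\theta_{j+1}-\theta_j$ exceed $3c_0$.

For arrival times $t_j^n$ in round trip $n$, put

$$\theta_j^n=\omega t_j^n-2\pi n,\qquad \Delta_j^n=t_j^{n+1}-t_j^n-\tau-\rho_j(\varphi(t_j^n)).$$

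Define an ansatz $\hat X=(\hat E,\hat Y)$ as follows. It equals $X_j(t-t_j^n;\varphi(t))$ within a distance $\omega^{-1/2}$ of $t_j^n$. It equals the appropriate $B_j(\varphi(t))$ at distances above $2\omega^{-1/2}$ from all arrival times. The pieces are joined with a fixed smooth cutoff in $\omega^{1/2}(t-t_j^n)$. The shape of each structure thus follows the modulation.

**Theorem 1.** *There are $\omega_0,\xi_0,\nu,C>0$ with the following property. Let $\omega\le\omega_0$, $\xi\le\xi_0$, $\bar\theta\in\mathcal C$ and $t_0=(\bar\theta_1-c_0)/\omega$. Suppose that on $[t_0,t_0+\tau)$ a solution is uniformly $\xi$-close to the ansatz with arrival times $\bar\theta_j/\omega$. Put*

$$h(t)=\omega+\xi e^{-\nu\omega(t-t_0)}.$$

*Then there are arrival times with $t_j^0=\bar\theta_j/\omega+O(\xi+\omega)$ such that, for as long as $\theta^n$ remains in $\mathcal C$, one has $|X-\hat X|\le Ch$ and*

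$$t_j^{n+1}-t_j^n=\tau+\rho_j+\big[\kappa_j+(\rho_j-d)\rho_j'\big]\,\dot\varphi(t_j^n)+O\big(h(t_j^n)^2\big). \tag{8}$$

*The coefficients are evaluated at $p=\varphi(t_j^n)$, and all constants are independent of $n$.*

With $v_j(\theta)=\rho_j(\Phi(\theta))-d$, Eq. (8) reads

$$\theta_j^{n+1}=\theta_j^n+\omega\,v_j+\omega^2\,\Phi'\,(\kappa_j+v_j\rho_j')+O(\omega h^2). \tag{9}$$

It contains both the dependence on the local phase and the weaker gradient force. Expanding $v_j$ to first order in $m$ gives a sinusoidal force, as in a weak-forcing theory. The displacement over one delay, neglected in Ref. [4], is here the leading term of the balance.

In the proof we enlarge $\mathcal C$ slightly. We also multiply $\psi$ and $\chi$ by the cutoff used in the ansatz. All cutoffs produce errors $O(e^{-c_1/\sqrt\omega})$, with equally small Lipschitz constants in the arrival times and in $X\in L^\infty$. We omit these errors from the formulas.

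### B. Linear estimate

Fixing positions by orthogonality conditions is classical (see, e.g., Ref. [16]), as is proving a linear estimate by compactness and a Liouville property. What makes this work for the DAE is that $\eta<1$ allows the regular field $E$ to control the rough field $Y$.

**Lemma 2.** *There are $\nu,\omega_0,C_L>0$ such that the following holds. Let $\omega\le\omega_0$, $\theta^0,\dots,\theta^M\in\mathcal C$ and $|\Delta_j^n|\le\nu$. Let $|t_0-t_1^0+c_0/\omega|\le1$ and $t_{\rm end}=t_N^M+c_0/\omega$. Let $h$ be any positive function with $|\dot h|\le\nu\omega h$. Suppose that bounded functions $e,y$ on $[t_0,t_{\rm end}]$, with $e$ Lipschitz, satisfy*

$$|e(t_0)|\le h(t_0),\qquad |y|\le h\quad(t<t_0+\tau),$$

$$|\dot e-Df(\hat E)e-2y|\le h,$$

$$|y-\eta e^{i\varphi}(e-y)(\cdot-\tau)|\le h\quad(t\ge t_0+\tau),$$

$$|\langle\psi_j(\cdot\,;\varphi(t_j^n)),\,y(t_j^n+\cdot)\rangle|\le h(t_j^n)\quad\text{for all }j,n.$$

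*Then $|e|+|y|\le C_Lh$, independently of $M$.*

*Proof.* For $t<t_0$ set $y=0$ and continue $e$, $h$ and $\hat E$ as constants. The differential and delay inequalities then hold on $(-\infty,t_{\rm end}]$, up to a constant factor. For small $\nu$, the ratio $\eta\,h(t-\tau)/h(t)$ is uniformly smaller than one. Therefore

$$\sup|y|/h\le C\,(1+\sup|e|/h).$$

If the lemma fails, there are examples with $\nu,\omega\to0$ and $\sup|e|/h\to\infty$. Let the supremum be attained at $s$, and divide $(e,y)$ by $|e(s)|$. Within any fixed number of round trips of $s$ we have $h/h(s)\to1$. There the normalized functions are asymptotically bounded by one constant, and all inhomogeneities tend to zero. Passing to a subsequence, there are two cases.

1. The point $s$ stays a bounded distance from some $t_j^n$. Put $s_k=t_j^n-k[\tau+\rho_j(\varphi(t_j^n))]$. Since $\Delta\to0$, we have $s_k-t_j^{n-k}\to0$ for fixed $k\le n$.
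2. The distance from $s$ to all arrival times diverges. Put $s_k=s-k\tau$. The same then holds for every $s_k$.

In both cases we may assume that $\varphi(s_k)$ tends to a limit $p$ independent of $k$. Along a diagonal subsequence, $e(s_k+\cdot)\to e_k$ locally uniformly and $y(s_k+\cdot)\to y_k$ weak-$*$ on bounded intervals. The limits are uniformly bounded and satisfy

$$e_k'=Df(U)e_k+2y_k,\qquad y_k=zS_\rho(e_{k+1}-y_{k+1}).$$

In case 1, $U$ is a stable profile and $\langle\psi,y_k\rangle=0$. In case 2, $U$ is a stable CW state and $\rho=0$. Frames that recede to the left of $t_0$ have zero limits and satisfy these relations trivially. The frame $k=0$ may be defined only on a left half-line, which suffices because $G$ is causal.

Thus $e_k=2Gy_k$ and $y_k=Ly_{k+1}$. Lemma 1(c) gives $y_k=0$ for $k\ge1$. Hence $y_0=0$ and $e_0=0$, although $|e_0|=1$ at some point. ∎

### C. Projection onto the adjoint mode

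We define each arrival time $s$ by

$$\big\langle\psi(\cdot\,;\varphi(s)),\;Y(s+\cdot)-V(\cdot\,;\varphi(s))\big\rangle=0. \tag{10}$$

The left side is smooth in $s$, since the translation can be moved onto $\psi$. Suppose $Y$ is $r$-close to an ansatz centred at $\tilde s$. Then the left side is $O(r+\omega)$ at $\tilde s$, and its derivative is $1+O(r+\omega+|s-\tilde s|)$. So (10) has a locally unique root $s=\tilde s+O(r+\omega)$.

Let $s=t_j^n$ and $s^+=t_j^{n+1}$ satisfy (10). Put $\theta=\omega s$, $p=\varphi(s)$, $p^+=\varphi(s^+)$ and

$$(e,y)=X(s+\cdot)-X_j(\cdot\,;p),\qquad y^+=Y(s^++\cdot)-V(\cdot\,;p^+).$$

Unmarked coefficients are taken at $p$. Equation (1b) at $t=s^+-\Delta+\sigma$ becomes

$$S_{-\Delta}\big[V(\cdot\,;p^+)+y^+\big]=F+e^{i\vartheta}\big[V-F+zS_\rho(e-y)\big],$$

where

$$\vartheta(\sigma)=\Phi\big(\theta+\omega(\sigma+\rho-d)\big)-\Phi(\theta),\qquad p^+=\Phi\big(\theta+\omega(\rho-d+\Delta)\big).$$

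Take the product with $\psi$, and use (6), (1a) and condition (10) at both times. This gives

$$\begin{aligned}H(\Delta,\theta,\omega)={}&\langle\chi,\,f(U+e)-f(U)-Df(U)e\rangle\\&+\langle\psi,\,(e^{i\vartheta}-1)zS_\rho(e-y)\rangle-\langle S_\Delta\psi-\psi(\cdot\,;p^+),\,y^+\rangle,\end{aligned} \tag{11}$$

with the smooth function

$$H=\big\langle\psi,\;S_{-\Delta}V(\cdot\,;p^+)-V-(e^{i\vartheta}-1)(V-F)\big\rangle.$$

By Lemma 1(b) and (7),

$$H=-\Delta+\omega\Phi'(\theta)\,[\kappa+(\rho-d)\rho']+O(\Delta^2+\omega^2). \tag{12}$$

Suppose that $|\Delta|\le r$, and that $|X-\hat X|\le r$ near $s$ and $s^+$, with $r\ge\omega$. Then $e$, $y$ and $y^+$ are $O(r+\omega|\sigma|)$, so the right side of (11) is $O(r^2)$. Hence

$$\Delta=\omega\Phi'(\theta)\,[\kappa+(\rho-d)\rho']+O(r^2). \tag{13}$$

### D. Proof of Theorem 1

We first bound the residual of the ansatz. On the plateaus it is $O(\omega)$ and does not depend on the arrival times. Near $s^+$, write $\sigma=t-s^+$ and $W=U-V$. The residuals in (1a) and (1b) are then

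$$\dot\varphi\,\partial_pU(\sigma;\varphi(t)),\qquad \eta e^{i\varphi(t)}\Big[W\big(\sigma+\rho(\varphi(t));\varphi(t)\big)-W\big(\sigma+\rho(\varphi(s))+\Delta;\varphi(t+d)\big)\Big]. \tag{14}$$

Both are $O(\omega+|\Delta|)$, because $|\varphi(t)-\varphi(s)|\le C\omega(1+|\sigma|)$ and $W'$ decays exponentially.

Define $t_j^0$ by (10). Assume inductively that $|X-\hat X|\le C_1h$ through round trip $M$. For $M=0$ this holds if $C_1$ is large.

Extend the ansatz provisionally by setting $\Delta_j^M=0$. Apply (1b), and then (1a) together with (2), on at most two consecutive delay intervals. This bounds the deviation in the next round trip by a constant multiple of $C_1h$. Now correct the new arrival times by (10). We obtain $|X-\hat X|\le C_2h$ and $|\Delta_j^n|\le C_2h$ through round trip $M+1$, where $C_2$ depends on $C_1$ but not on $M$.

Equation (13) improves the second bound to $|\Delta|\le C\omega+C(C_2h)^2$. By (10), the projections of $Y-\hat Y$ in Lemma 2 are $O(\omega)$. Therefore $X-\hat X$ satisfies the hypotheses of Lemma 2 with right-hand sides

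$$C_0h+C(C_2h)^2,$$

where $C_0$ is independent of $C_1$. Choose $C_1\ge2C_0C_L$. Then take $\omega_0$ and $\xi_0$ so small that $CC_2^2h\le C_0$ and $C_2h\le\nu$. Lemma 2 restores the bound $C_1h$ and closes the induction. Equation (13) now gives (8). ∎

## IV. Synchronization by the modulation

### A. Position and stability of locked states

**Theorem 2.** *Fix $d$, and let $\theta^*$ be an admissible configuration with*

$$\rho_j(\Phi(\theta_j^*))=d,\qquad \lambda_j:=-\rho_j'(\Phi(\theta_j^*))\,\Phi'(\theta_j^*)>0\qquad(j=1,\dots,N). \tag{15}$$

*For small $\omega$, system (1) has an exponentially stable $T$-periodic solution. Its arrival phases are $\theta_j^\omega+O(\omega^2)$, where*

$$\theta_j^\omega=\theta_j^*-\omega\,\kappa_j/\rho_j'.$$

*Let $\mathcal B$ be a fixed compact box of admissible configurations around $\theta^*$, in which $\theta_j^*$ is the only zero of $v_j$. Fix $0<\lambda<\min_j\lambda_j$. For small $\omega$, every solution of Theorem 1 with $\bar\theta\in\mathcal B$ converges to the periodic solution, and the uniform distance in round trip $n$ is $O(e^{-\lambda\omega n})$ as $n\to\infty$.*

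*Proof. Step 1: capture.* Take for $\mathcal C$ a slightly larger box. Equation (9) can be written as

$$\theta_j^{n+1}-\theta_j^\omega=\alpha_j^n\,(\theta_j^n-\theta_j^\omega)+O(\omega h^2),\qquad 0<\alpha_j^n\le1-c_1\omega.$$

The transient part of the error sums to $O(\omega)$, and the remaining part contributes $O(\omega^2)$. So $\theta^n$ never leaves $\mathcal C$, and eventually

$$|X-\hat X|\le C\omega,\qquad|\Delta_j^n|\le C\omega,\qquad|\theta_j^n-\theta_j^\omega|\le C\omega^2. \tag{16}$$

*Step 2: contraction.* Take two solutions that satisfy (16) from some round trip on, and relabel it $n=0$. Let $\iota$ be their uniform distance on that round trip. By (10), their initial arrival times differ by $O(\iota)$.

Use the weight $h=e^{-\lambda\omega(t-t_0)/T}$. Over the first $M$ round trips, let $\mathsf U$, $\mathsf D$ and $\mathsf V$ be the weighted suprema of the differences between the two solutions in $t_j^n$, in $\Delta_j^n$ and in $X-\hat X$, respectively. We compare the remainders at equal times $t$, so that no derivative of $Y$ is needed. We claim

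$$\mathsf V\le C(\iota+\omega\mathsf U+\mathsf D+\omega\mathsf V), \tag{17a}$$

$$\mathsf D\le C(\omega^2\mathsf U+\omega\mathsf V+\omega\mathsf D), \tag{17b}$$

$$\mathsf U\le C(\iota+\mathsf D/\omega). \tag{17c}$$

For (17a), regard (14) as a function of $s$, $s^+$ and $\Delta$ at fixed $t$. Its derivatives in these variables are $O(\omega)$, $O(\omega)$ and $O(1)$. By (16), the nonlinear terms in the two equations for $X-\hat X$ differ by $O(\omega\mathsf V+\omega^2\mathsf U)h$. By (10) and (16), the difference of the remainders has projections $O(\omega\mathsf U)h$. Lemma 2 gives (17a).

For (17b), subtract the two copies of (11). We have $\partial_\Delta H=-1+O(\omega)$. Since $H(0,\theta,0)\equiv0$, we also have $\partial_\theta H=O(\omega)$, and the values of $\theta$ differ by at most $\omega\mathsf Uh$.

Write the right side of (11) as integrals over $t$, using

$$(e,y)=(X-\hat X)(t)+\big[X_j(t-s;\varphi(t))-X_j(t-s;\varphi(s))\big]$$

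and the analogous formula for $y^+$. The bracket has $s$-derivative $O(\omega)$. Each integrand consists of an exponentially localized coefficient and at least two factors of size $O(\omega(1+|\sigma|))$. Between the two solutions, the coefficient changes by $O(\mathsf U)h$, and each small factor changes by $O(\omega\mathsf U+\mathsf V+\mathsf D)(1+|\sigma|)h$. This gives (17b).

For (17c), let $u_j^n$ be the difference of the arrival times. The definition of $\Delta$ gives

$$u_j^{n+1}=[1-\omega\lambda_j+O(\omega^2)]\,u_j^n+O(\mathsf D)\,h(t_j^n).$$

Summing the geometric series, with $\lambda<\lambda_j$, gives (17c).

For small $\omega$, (17a) and (17b) imply $\mathsf V\le C(\iota+\omega\mathsf U)$ and $\mathsf D\le C\omega(\iota+\omega\mathsf U)$. Then (17c) gives $\mathsf U\le C\iota$. Letting $M\to\infty$, the two solutions differ by at most $C\iota\,h(t)$.

*Step 3: the periodic solution.* Apply Step 2 to $X$ and $X(\cdot+T)$. The translates $X(\cdot+nT)$ form a Cauchy sequence, and their limit is a $T$-periodic solution satisfying (16). By Steps 1 and 2 it attracts all solutions in the statement.

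Finally, a solution that starts within $\iota\le\omega$ of it satisfies (16) from the outset, by Theorem 1 with $\xi=O(\omega)$ and Step 1. It therefore stays within $C\iota h$, which proves exponential stability. ∎

### B. Arnold tongue and beat period

**Corollary.** *Let $m>0$. Suppose a stable family of pulses exists on an interval containing $[\varphi_0-m,\varphi_0+m]$, with $\rho'\ne0$ there. Let $d_-<d_+$ be the two numbers $\rho(\varphi_0\pm m)$. Then Theorem 1 holds for all $n$. For a suitable $C$ and small $\omega$, its solutions behave as follows.*

*(i) If $d_-+C\omega^2\le d\le d_+-C\omega^2$, then $\theta^n$ is bounded, so the mean repetition frequency equals $\omega$.*

*(ii) If $r=\operatorname{dist}(d,[d_-,d_+])\ge C\omega^2$, the pulse slips through the modulation indefinitely. After the transient, each slip takes the time*

$$T_{\rm beat}=\frac T\omega\int_0^{2\pi}\frac{d\theta}{|\rho(\Phi(\theta))-d|}\;\Big[1+O\big(\omega/\sqrt r\big)\Big]. \tag{18}$$

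*As $r\to0$, the integral is asymptotic to $\pi\sqrt{2/(m|\rho'|r)}$, with $\rho'$ evaluated at the relevant extreme phase.*

*Proof.* Every configuration is admissible, so $\mathcal C$ can be the whole circle. After the transient, (9) gives

$$\theta^{n+1}-\theta^n=\omega\big[v(\theta^n)+O(\omega|\Phi'(\theta^n)|+\omega^2)\big].$$

Let $\theta_\pm$ be the extrema of $\Phi$ at which $\rho\circ\Phi=d_\pm$. Within $O(\omega)$ of $\theta_\pm$, the bracket equals $d_\pm-d+O(\omega^2)$. All steps are $O(\omega)$. In case (i) the sequence can therefore cross neither $\theta_++2\pi\mathbb Z$ downwards nor $\theta_-+2\pi\mathbb Z$ upwards.

In case (ii), let $x$ be the distance from $\theta$ to the relevant extremum. Then $|v|\ge r+c_1x^2$ and $|\Phi'|\le mx$. Hence the bracket is $v\,[1+O(\omega/\sqrt r)]$, and

$$\int_{\theta^n}^{\theta^{n+1}}\frac{d\theta}{v}=\omega\big[1+O(\omega/\sqrt r)\big].$$

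Summing over one slip gives (18). The last statement follows from $|v|=r+\frac12m|\rho'|x^2+O(x^4)$. ∎

The edges of the tongue are thus

$$\frac{2\pi}{\omega}=\tau+\rho(\varphi_0\pm m)+O(\tau^{-2}). \tag{19}$$

These are the free-running periods at the two extreme feedback phases.

Under the stated hypotheses, this accounts for the phenomena reported in Ref. [4]. The tongue is triangular for small $m$ and is bent by $\rho''$. Condition (15) selects one flank of the modulation, and the locked position approaches an extremum at each edge. The beat period follows an inverse square root law, whose prefactor is now explicit.

## V. Onset of bistability

We now verify all hypotheses of Theorem 2 in a concrete regime. Put

$$\gamma=\frac{1-\eta}{1+\eta},\qquad\rho_0=\frac2{1-\gamma^2},\qquad\rho_1=\sqrt6\,\gamma\rho_0^{3/2}.$$

For small $\epsilon>0$, choose

$$\delta=\sqrt3\,\gamma\Big(1+\frac83\epsilon^2\Big),\qquad Y_0^2=\frac{2\gamma^2}{3\sqrt3}(1+2\epsilon^2)^2,\qquad p_*=\frac{16}{\sqrt3}\,\gamma\rho_0\,\epsilon^3. \tag{20}$$

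The point $\epsilon=p=0$ is the cusp found in Ref. [3].

**Theorem 3.** *Let $\frac12\le\eta<1$ and $|\bar d|<1/\sqrt3$. For sufficiently small $\epsilon$, put $d=\rho_0+\epsilon\rho_1\bar d$. There are phases*

$$p_\uparrow=-p_*\,[\bar d-\bar d^{\,3}+o(1)],\qquad p_\downarrow=p_*\,[\bar d-\bar d^{\,3}+o(1)]\qquad(\epsilon\to0)$$

*with the following property. Suppose that both lie in $(\varphi_0-m,\varphi_0+m)$ and that $|\varphi_0|+m\le\pi$. Then, for all sufficiently large $\tau$, system (1) with $T=\tau+d$ has an exponentially stable $T$-periodic solution with two walls per period. It switches to the upper CW state on the rising flank, at $\varphi=p_\uparrow+O(\omega)$. It switches back on the falling flank, at $\varphi=p_\downarrow+O(\omega)$.*

To leading order in $\epsilon$, this locking region is

$$m>|\varphi_0|+p_*\,|\bar d-\bar d^{\,3}|,\qquad|\bar d|<1/\sqrt3.$$

The allowed depths extend up to a modulation that sweeps the entire phase circle. As $\varphi_0$ increases across the region, the solution changes from a bright plateau to a dark gap.

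### A. Normal form

Let $p=p_*P$ with $P$ bounded, and put $I_c=2\gamma/\sqrt3$. After a constant rotation of $U$, the right side of (4) is $\gamma\sqrt{I_c}\,(1+i/\sqrt3)(1+2\epsilon^2+O(p^2))$. Set

$$U=\sqrt{I_c}\,\big[1+(1+i\sqrt3)\,\epsilon a+(1-i\sqrt3)\,\epsilon^2b\big],\qquad x=k_0\epsilon\sigma,\qquad\rho=\rho_0+\frac{\sqrt2}3\epsilon\rho_1c,$$

with $a,b$ real and $k_0=4/\sqrt{3\rho_0}$.

At $p=0$ and $\mu=e^\lambda$, the first two terms of $\mathcal T(\mu)$ form a scalar Fourier multiplier $\gamma+q$, where

$$q(k,\lambda)=ik+\tanh\frac{\lambda-\ln\eta-i\rho k}2-\gamma.$$

Near the origin,

$$q=\frac\lambda{\rho_0}-i\Big(\frac\rho{\rho_0}-1\Big)k+\frac{\gamma\rho_0}2k^2+O\big(|\lambda|^2+|\lambda k|+|k|^3+\epsilon k^2\big). \tag{21}$$

Put $k=k_0\epsilon K$, $\lambda=\frac83\gamma\rho_0\epsilon^2\Lambda$ and $q=\frac83\gamma\epsilon^2Q$. Then $Q\to\Lambda+K^2-icK$ locally uniformly as $\epsilon\to0$.

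We also need a bound at all frequencies. For bounded $\lambda$ with $\operatorname{Re}\lambda\ge0$ and $|\operatorname{Im}\lambda|\le\pi$, we claim

$$\operatorname{Re}q\ge0,\qquad|1+Q|\ge c_1(1+|\Lambda|+|K|), \tag{22}$$

uniformly in small $\epsilon$. Indeed, the hyperbolic tangent lies in the disc with diameter $[\gamma,1/\gamma]$. So $\operatorname{Re}q\ge0$, and $q=0$ only at $k=\lambda=0$. Near that point, (21) gives $|q|\ge c_1(|\lambda|+k^2)-C\epsilon^2$. Elsewhere, $|q|\ge c_1(1+|k|)$. Together with $|1+Q|\ge\max(1,|Q|)$, this proves (22).

For bounded $\Lambda$ we have $\partial_\Lambda Q=O(1)$ and $\partial_KQ,\partial_cQ=O(1+|K|)$. The bound on $1+Q$ therefore extends to $|\operatorname{Im}K|\le\alpha$ and $\operatorname{Re}\Lambda\ge-\alpha$ for small $\alpha$.

Now expand the sum of $-\gamma U+\mathcal N(U)$ and the forcing, divided by $\gamma\sqrt{I_c}$. With $Z=2b+4a^2-2$, the result is

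$$-\epsilon^2Z+8\epsilon^3(a-a^3)+i\sqrt3\Big[\epsilon^2Z-\frac83\epsilon^3(a-a^3)\Big]+O(\epsilon^4).$$

The $p$-dependence of the multiplier in (4) adds $ip/(\gamma\rho_0)+O(\epsilon^4)$. Decomposing along $1\pm i\sqrt3$, we find that (4) is equivalent to

$$Qa=a-a^3+P+\epsilon r_1,\qquad(2+q/\gamma)\,b=2-4a^2+\epsilon r_2, \tag{23}$$

with $\lambda=0$. Each $r_i$ is a polynomial in $(a,b)$ with bounded coefficients, plus uniformly bounded multipliers applied to $(a,b)$. The limit of the first equation is the Nagumo equation

$$a''+ca'+a-a^3+P=0. \tag{24}$$

It agrees with the leading part of the expansion in Ref. [3]. The bound (22) is what allows us to transfer its solutions and their stability to the DAE.

### B. Existence and stability of walls

Fix $P_1<2/(3\sqrt3)$. For $|P|\le P_1$, let $a_-<a_0<a_+$ be the roots of $a^3-a=P$. Substitution shows that

$$a'=(a-a_-)(a_+-a)/\sqrt2$$

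defines an increasing solution of (24), with $c=3a_0/\sqrt2$. Its mirror image has the opposite $c$.

We use the classical stability result for these fronts [17]. The operator $\mathcal H=\partial_x^2+c\partial_x+1-3a^2$ has the algebraically simple eigenvalue $0$, and its remaining $L^2$ spectrum lies in a half-plane $\operatorname{Re}\Lambda\le-c_1$.

**Lemma 3.** *For every $\eta\in(0,1)$ and small $\epsilon$, there are stable families of upward and downward walls on $|p|<P_1p_*$. Their drifts satisfy*

$$\rho_{\uparrow,\downarrow}(p_*P)=\rho_0\pm\epsilon\,[\rho_1a_0(P)+o(1)], \tag{25}$$

*where the error tends to zero in $C^1$ as a function of $P$. In particular, $\rho_\uparrow'<0<\rho_\downarrow'$.*

*Proof. Existence.* Work in $\mathcal X$ in the variable $x$. A multiplier that is bounded and analytic in $|\operatorname{Im}K|\le\alpha$ acts on $\mathcal X$ with norm at most a constant times its supremum.

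On this strip, $|2+q/\gamma|\ge c_1(1+|k|)$. So the second equation of (23) determines $b$ by contraction, with bounded first derivatives in $(a,c,P)$. The first equation becomes

$$a=(1+Q)^{-1}\big[2a-a^3+P+\epsilon r_1\big].$$

By (22), $(1+Q)^{-1}$ and its $c$-derivative are $O((1+|K|)^{-1})$. They therefore converge uniformly on the strip. Differentiating the multipliers in $r_i$ with respect to $c$ costs a factor $O(\epsilon|k|)$, which the two inverses absorb.

Thus the equation converges to the integral form of (24), in $C^1$ on bounded sets. Since $a_\pm$ are simple roots and $0$ is a simple eigenvalue of $\mathcal H$, the limiting linearization in $(a,c)$ is invertible once $a(0)$ is fixed. The implicit function theorem gives the walls and (25). The signs follow from $da_0/dP=1/(3a_0^2-1)<0$.

*Stability.* The norm of $L$ is bounded uniformly in $\epsilon$, so only bounded $\lambda$ matter. In the basis $1\pm i\sqrt3$,

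$$\gamma^{-1}\mathcal T(e^\lambda)=\begin{pmatrix}\frac83\epsilon^2\,[Q-1+3a^2+O(\epsilon)]&O(\epsilon^2)\\O(\epsilon)&2+q/\gamma+O(\epsilon)\end{pmatrix}.$$

The errors are bounded operators on $L^2$, analytic in $\lambda$. The lower right entry has a uniformly bounded inverse. By (5) and a Schur complement, the spectrum of $L$ in the region considered is given, with multiplicities, by the points at which

$$\mathcal A_\epsilon(\Lambda)=1-(1+Q)^{-1}\big[2-3a^2+O(\epsilon)\big]$$

is not invertible. By (22), there are no such points with $\operatorname{Re}\Lambda\ge0$ and $|\Lambda|\ge\Lambda_0$, for a large fixed $\Lambda_0$. On the set $|\Lambda|\le\Lambda_0$, $\operatorname{Re}\Lambda\ge-\alpha$, the family converges uniformly in norm to

$$\mathcal A_0(\Lambda)=(\Lambda+1-\partial_x^2-c\partial_x)^{-1}(\Lambda-\mathcal H).$$

The operator Rouché theorem [18] states that two analytic Fredholm families have the same number of characteristic values inside a contour, counted with multiplicity, if $\|\mathcal A_0^{-1}(\mathcal A_\epsilon-\mathcal A_0)\|<1$ on it. Hence $\mathcal A_\epsilon$ has exactly one characteristic value in this set, and it is simple. It must be the translation eigenvalue $\mu=1$.

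The same argument applied to the constant limits, where $1-3a_\pm^2<0$, shows that they are stable. ∎

### C. CW states at large modulation depth

Between the walls, the feedback phase may be far from the bistable interval. It remains to control the background there.

**Lemma 4.** *For $\frac12\le\eta<1$ and small $\epsilon$, the upper CW state extends to a smooth stable branch on $(-P_1p_*,\pi+1)$. The lower one does so on $(-\pi-1,P_1p_*)$.*

*Proof.* Write $(1-z)/(1+z)=g-i\beta$. Then

$$\gamma/g=1-(1-\gamma^2)\sin^2(p/2),\qquad \beta=p/\rho_0+O(p^3).$$

By (4), the intensity $I=|U|^2$ of a CW state obeys

$$4gY_0^2=I\,[g^2+(\delta-\beta-I)^2]. \tag{26}$$

The slope of the right side in $I$ is the determinant of $\mathcal T(1)$ acting on constants.

*Continuation.* Put $\mathcal P=4Y_0^2/g^2$, $\tilde\delta=(\delta-\beta)/g$ and $r=\tilde\delta-I/g$. The slope vanishes only if $r>0$ and

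$$\mathcal P=\frac{(1+r^2)^2}{2r},\qquad\tilde\delta=\frac{1+3r^2}{2r}.$$

Along this curve $d\mathcal P=(1+r^2)\,d\tilde\delta$, and $\mathcal P$ has a nondegenerate global minimum $\mathcal P_c=8/(3\sqrt3)$ at $r=1/\sqrt3$.

By (20), $\mathcal P=\mathcal P_c(1+2\epsilon^2)^2\gamma^2/g^2$. A fold with $|p|\le\pi+1$ therefore requires $p=O(\epsilon)$ and $r=1/\sqrt3+O(\epsilon)$. It follows that

$$\mathcal P-\mathcal P_c=\tfrac43(\tilde\delta-\sqrt3)+O(\epsilon^3).$$

On inserting (20), the $\epsilon^2$ terms cancel and leave $p=O(\epsilon^3+p^2)$. So folds occur only at bounded $P$. There (23) gives the two branches with positive slope, for $P\ge-P_1$ and $P\le P_1$ respectively. They are bounded by (26), and hence continue with positive slope over the stated intervals.

*Stability.* Put

$$\Pi=(\delta-I)(\delta-3I),\quad\Sigma=2\delta-4I,\quad\Xi=1-\Pi+k^2,\quad\mathcal D=(1+ik)^2+\Pi,$$

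so that $|\mathcal D|^2=\Xi^2+4\Pi$. With $\rho=0$, the symbol of $L$ is $z\,[\Xi+2D\mathcal N(U)]/\mathcal D$. Its trace is $2\eta(\Xi\cos p+\Sigma\sin p)/\mathcal D$, and its determinant is $\eta^2\overline{\mathcal D}/\mathcal D$. Its eigenvalues therefore have moduli $\eta\,|\Theta\pm\sqrt{\Theta^2-1}|$, where

$$\Theta(k)=\frac{\Xi\cos p+\Sigma\sin p}{\sqrt{\Xi^2+4\Pi}}.$$

Stability is equivalent to

$$\sup_k|\Theta|<\Gamma:=\frac{\eta+\eta^{-1}}2=\frac{1+\gamma^2}{1-\gamma^2}.$$

For small $\epsilon$, (26) gives $I\le1.55\,\gamma^2/g<\delta$. Since $\gamma\le\frac13$, we have $\Pi<1$, and so $|\mathcal D|\ge1+\Pi\ge1-\gamma^2-O(\epsilon^2)$.

If $I\le0.9\gamma$, the Cauchy–Schwarz inequality and $\Sigma^2-4\Pi=4I^2$ give

$$\Theta^2\le1+\frac{4I^2}{(1+\Pi)^2}<1+\frac{4\gamma^2}{(1-\gamma^2)^2}=\Gamma^2.$$

If $I>0.9\gamma$, then $\Pi<0$. The substitution $\Xi=2\sqrt{-\Pi}\,\coth\zeta$ makes $\Theta$ a linear combination of $\cosh\zeta$ and $\sinh\zeta$. So $\Theta^2$ is convex in $\zeta$, and it suffices to check the endpoints $k=\infty$ and $k=0$. At the first, $|\Theta|=|\cos p|<\Gamma$.

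At $k=0$, the determinant of $1-L$ is $2\eta(\Gamma-\Theta)$. By (5) it has the sign of the slope, so $\Theta(0)<\Gamma$. Moreover, $\gamma/g>0.9/1.55$ implies $\sin^2(p/2)<\frac12$, that is, $\cos p>0$. Also $|\Sigma|<2.8\gamma<1<\Gamma(1+\Pi)$. Hence $\Theta(0)>-\Gamma$. ∎

### D. Proof of Theorem 3

Choose $P_1$ with $|\bar d-\bar d^{\,3}|<P_1<2/(3\sqrt3)$. By (25), the equations $\rho_\uparrow=d$ and $\rho_\downarrow=d$ have roots with $a_0=\bar d+o(1)$ and $a_0=-\bar d+o(1)$. Since $P=a_0^3-a_0$, these roots are the stated $p_\uparrow$ and $p_\downarrow$.

Choose $\theta_1^*\in(-\pi,0)$ and $\theta_2^*\in(0,\pi)$ with $\Phi(\theta_1^*)=p_\uparrow$ and $\Phi(\theta_2^*)=p_\downarrow$. On $[\theta_1^*,\theta_2^*]$ we have $-P_1p_*<\Phi\le\pi$. On $[\theta_2^*,\theta_1^*+2\pi]$ we have $-\pi\le\Phi<P_1p_*$. By Lemmas 3 and 4, the configuration is admissible.

Finally, $\rho_\uparrow'<0<\Phi'(\theta_1^*)$ and $\Phi'(\theta_2^*)<0<\rho_\downarrow'$. So (15) holds, and Theorem 2 applies. ∎

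This proves, near the cusp, the orientation observed for wide TLSs in Ref. [4]: the state is stable with its upward wall on the rising flank and its downward wall on the falling flank.

## VI. Conclusions

For long delays, the motion of stable pulses and walls in the phase-modulated KGTI is determined by two functions of the unmodulated system, the drift $\rho(p)$ and the moment $\kappa(p)$. The resulting map (8) requires no smallness of the modulation and has an error that is uniform in time. It yields exponentially stable locked states, the tongue edges (19) and the beat period (18). Near the onset of bistability all hypotheses have been proved, for modulations up to a full phase cycle.

Three limitations remain. For the narrow pulses at the parameters of Ref. [4], spectral stability over the swept phases and $\rho'\ne0$ are assumptions on the unmodulated system, which we have not proved. The required size of $\tau$ is not explicit. The bifurcation inside the $O(\tau^{-2})$ window at each tongue edge is not resolved.

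## Data Availability Statement

No data were generated, and no numerical computations were performed.
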